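# Nadler's theorem without a resolution of the diagonal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof that the Nadler–Zaslow functor, from constructible sheaves on a compact real analytic manifold $X$ to the Fukaya category of $T^*X$, is a quasi-equivalence. We shrink a twisted complex towards a conic Lagrangian and filter its Floer complexes by action. The graded pieces are local. For an object orthogonal to a suitable finite collection of standard branes, they vanish by induction on the cells of $X$.

## 1. Introduction

Let $X$ be a compact real analytic manifold. Nadler and Zaslow [NZ] constructed a Fukaya category of exact, possibly noncompact branes in $T^*X$. They also constructed a cohomologically full and faithful functor
$$\mu:Sh_c(X)\to F(T^*X)$$
from constructible complexes to its triangulated envelope.

**Theorem** (Nadler [N]). *The functor $\mu$ is a quasi-equivalence.*

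### Previous work

Nadler's proof resolves the diagonal. It uses:

- the Fukaya category of $T^*(X\times X)$ and the functor $\mu$ for $X\times X$;
- a Künneth formula for product branes;
- a duality functor on branes;
- a gluing argument identifying the diagonal brane with the identity functor;
- invariance of $A_\infty$-modules under non-characteristic isotopies, to deform the pieces of a triangulated diagonal into products.

The accounts in [FSS] and [FLTZ], and the extension to immersed branes in [OS, Appendix A], follow the same route. I know of no other proof of the theorem as stated.

Ganatra, Pardon and Shende [GPS2] prove a partially wrapped analogue, for Lagrangians conical at infinity, and deduce a version of the Nadler–Zaslow correspondence. They rely on the wrapping exact triangle, stop removal and generation theorems of [GPS1]. Generation by cocores was also proved in [CDGG]. For closed Lagrangians, [GVZ] proves a filtered approximation theorem by sheaf quantization.

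### What is new

We prove the theorem in its original generality. In particular, branes may be non-conical and have singular limits at infinity. The proof takes place in $T^*X$ and uses none of the first four items above. In place of the fifth, we need only that the *dimension* of a Floer group is constant in a family, which we prove in Lemma 3.

Like Nadler, we take as given the construction of $F(T^*X)$, including its independence of auxiliary choices, and the embedding theorem of [NZ]. No step of Nadler's proof is assumed.

The argument has three steps.

1. Given a brane $L$, cut $X$ into suitable cells. Project $L$ away from their standard branes to obtain a twisted complex $C$. We must show that $C\cong0$.
2. Shrink $C$ towards the union $\Lambda$ of the conormal bundles of the cells. Its Floer complex with a test Lagrangian $Q$ acquires a filtration, with one piece $M_p$ for each $p\in Q\cap\Lambda$. The piece $M_p$ does not depend on the rest of $Q$. This is Proposition 6, the main new ingredient.
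3. Through each such $p$ passes a graph that has zero Floer cohomology with $C$ and otherwise meets $\Lambda$ only over earlier cells. By induction every $M_p$ is acyclic.

Several ideas are borrowed. For a closed Lagrangian, a spectral sequence obtained by rescaling is suggested heuristically in the introduction of [FSS]. Action filtrations with local graded pieces are familiar from [P]. The $M_p$ play the role of the local Morse groups of [GM, KS], which Jin [J] realized by branes, and step 3 imitates the proof that a sheaf with vanishing Morse groups is zero. Step 1 is the usual projection along an exceptional collection [B].

## 2. The setting

### Notation

Put $n=\dim X$ and $\theta=\xi\,dx$, and fix an analytic metric on $X$. Let $B_r=\{|\xi|\le r\}\subset T^*X$. Compactify $T^*X$ to $\overline T{}^*X$ by adding the unit cosphere bundle at infinity. For $A\subset T^*X$, write $\overline A$ for its closure in $\overline T{}^*X$, $A^\infty$ for the part of $\overline A$ at infinity, and $RA$ for its fibrewise dilation by $R>0$.

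Let $\varphi_s$ be the Hamiltonian flow of a function equal to $|\xi|$ outside a compact set. At infinity it is the geodesic flow.

"Definable" refers to the fixed analytic-geometric category, for example the subanalytic one. For definable objects, "smooth" means of sufficiently high finite differentiability. We use these standard facts [DM]:

- curve selection, definable choice and generic smoothness;
- definable functions of one variable are piecewise monotone;
- the frontier of a nonempty definable set has smaller dimension;
- every closed definable subset of $X$ is the zero set of a smooth definable function $m\ge0$;
- finitely many definable subsets of $X$ admit a compatible finite stratification by *cells*, meaning submanifolds definably diffeomorphic to some $\mathbb R^k$.

### Branes

Lagrangians are exact and properly embedded. An *isotopy* is a proper smooth map $[0,1]\times L\to T^*X$ whose slices are such embeddings. A *brane structure* consists of a finite-rank local system, a grading and a relative pin structure.

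A *brane* is a Lagrangian $L$ with a brane structure, with $\overline L$ definable, and with a taming isotopy $L^t$. This means that $L^0=L$, that $L^t$ is tame in the sense of [Si] for $t>0$, and that $\overline{L^t}$ lies in any given neighbourhood of $\overline L$ for small $t$.

Let $\Lambda(L)$ be the union of the zero section and the cone over $L^\infty$. It is closed and definable. It is also isotropic: $\theta$ vanishes along definable $C^1$ curves in it. For branes $L,P$ and all small $\delta>0$, the sets $L^\infty$ and $(\varphi_\delta P)^\infty$ are disjoint [NZ, §5.2].

Let $j:Y\hookrightarrow X$ be a definable submanifold, and let $m\geq 0$ be smooth and definable with zero set $\overline Y\setminus Y$. The *standard brane* of $Y$ is
$$L_Y=T^*_YX+d\log m .$$
For an open set $U$ we may take $m$ to have zero set $X\setminus U$. The taming isotopy of $L_U$ consists of the graphs
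$$\Gamma_\eta=\text{graph of }d\log(m-\eta)\text{ over }\{m>\eta\}.$$

**Embedding theorem** [NZ]. *The functor $\mu$ induces a fully faithful exact functor on cohomology categories, and $\mu(j_*\mathbb C_Y)\cong L_Y$.*

Sheaf functors are derived, and $\operatorname{Hom}^*$ denotes the cohomology of a morphism complex. As in [NZ], categories are cohomologically unital. The final remark treats the variant convention of [N].

### Floer complexes

Polygons are holomorphic for compactly supported, domain-dependent perturbations of an almost complex structure $J$ that is dilation invariant near infinity.

Let $C$ be a twisted complex with terms $L_1,\dots,L_e$, with repetitions and shifts allowed. To compute with $C$, one replaces its terms by
$$L'_a=\chi_a\varphi_{\delta_a}(L_a^{t_a}).$$
First one chooses $0<\delta_1\ll\dots\ll\delta_e$, from last to first, to separate the terms at infinity. Then one chooses small $t_a>0$. Finally one chooses small compactly supported Hamiltonian diffeomorphisms $\chi_a$ to obtain general position. The differential of $C$ is represented by cochains $c_{ab}\in CF(L'_a,L'_b)$ for $a<b$.

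We call the result a *model* $C'$ of $C$. "Sufficiently small" refers to the parameters in the order just given.

Let $Q$ be a tame Lagrangian with a brane structure, in general position with the $L'_a$ and disjoint from them at infinity. Set
$$CF(C',Q)=\bigoplus_a CF(L'_a,Q),\qquad \partial y=\sum_{k\ge0}\mathfrak m^{k+1}(c,\dots,c,y).$$
Thus $\partial$ counts rigid polygons with one edge on $Q$ and at most $e$ edges on the $L'_a$. Write $HF(C',Q)$ for the cohomology. We use three basic facts from the construction of the category [NZ, §5].

**(F1) Definition of morphisms.** Let $P$ be a brane. For small $\delta>0$, then small $t>0$, and then every sufficiently small model $C'$,
$$\operatorname{Hom}^*(C,P)\cong HF(C',\varphi_\delta P^t).$$
In particular these groups are finite-dimensional.

**(F2) Compactly supported invariance** [Se]. The group $HF(C',Q)$ is independent of the regular perturbation of $J$, and invariant under compactly supported Hamiltonian isotopies of $Q$. It is therefore defined without general position.

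**(F3) Monotonicity** [Si, §§4.3, 4.7]. Suppose a polygon passes through the centre of a ball containing none of its corners, and its boundary in that ball lies on a single Lagrangian. Then its area in the ball is at least a positive constant. The constant depends only on the radius and on local bounds for the geometry, including the isoperimetric constant for short arcs ending on the Lagrangian.

Tameness serves to make these bounds uniform for the conical metric on $T^*X$. Uniformity survives bi-Lipschitz maps. We therefore count as tame the images of tame Lagrangians under dilations, under $\varphi_s$, and under compactly supported Hamiltonian diffeomorphisms.

## 3. Reduction to a vanishing statement

The essential image of $\mu$ is triangulated, so it suffices to show that it contains every brane. Fix a brane $L$.

**Lemma 1.** *There are a partition of $X$ into cells $\sigma_1,\dots,\sigma_\ell$ and standard branes $E_i=L_{\sigma_i}$ such that each $U_i=\sigma_1\cup\dots\cup\sigma_i$ is open and*
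$$\Lambda:=\Lambda(L)\cup\bigcup_i\Lambda(E_i)=\bigsqcup_i T^*_{\sigma_i}X .$$

*Proof.* We choose the cells of dimension $k$, together with their branes, for $k=n,\dots,0$ in turn. At stage $k$ the uncovered set $Z$ is closed and definable, of dimension at most $k$. Let $\Lambda'$ be the union of $\Lambda(L)$ and the $\Lambda(E_i)$ already chosen. Let $Z^\circ$ be the open subset of $Z$ where $Z$ is a smooth $k$-manifold. Its complement in $Z$ has dimension less than $k$.

Let $W\subset Z^\circ$ be the set of points at which some covector of $\Lambda'$ is not conormal to $Z^\circ$. If $\dim W=k$, definable choice and generic smoothness give a definable $C^1$ section $s$ of $\Lambda'$ over an open subset of $Z^\circ$, with $s^*\theta\ne0$. This contradicts isotropy, so $\dim W<k$.

Stratify $Z$ by cells, compatibly with $Z^\circ$ and $W$. The $k$-dimensional cells lie in $Z^\circ\setminus W$ and are open in $Z$. Append them to the list and choose their standard branes.

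It remains to identify $\Lambda$ over such a cell $\sigma_i$. The set $\Lambda'$ contributes only conormal vectors, and $\Lambda(E_i)$ contributes exactly $T^*_{\sigma_i}X$. Every other brane $E_j$ chosen at this stage or later lies over the closed set $Z\setminus\sigma_i$, so $\Lambda(E_j)$ contributes only zero covectors. ∎

**Lemma 2.** *There is a twisted complex $C$, obtained from $L$ by finitely many shifts and cones with sums of shifts of the $E_i$, such that*
$$\operatorname{Hom}^*(C,L_{U_i})=0\quad\text{for all }i.$$

*Proof.* Let $S_i$ be the direct image of $\mathbb C_{\sigma_i}$ in $X$. The embedding theorem and adjunction give
$$\operatorname{Hom}^*(E_i,E_j)=\operatorname{Hom}^*(S_i|_{\sigma_j},\mathbb C_{\sigma_j}).$$
This is $\mathbb C$ for $i=j$. It is zero for $i>j$, because $\overline{\sigma_i}$ misses $U_j$.

Put $C_0=L$, and define $C_i$ by the exact triangle of the coevaluation map,
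$$C_i\to C_{i-1}\to \operatorname{Hom}^*(C_{i-1},E_i)^\vee\otimes E_i\to .$$
By induction, $\operatorname{Hom}^*(C_i,E_j)=0$ for $j\le i$. Take $C=C_\ell$.

The cell $\sigma_i$ is a closed contractible submanifold of $U_i$ with complement $U_{i-1}$. Push forward to $X$ the local cohomology triangle of this pair, and apply $\mu$. This gives a triangle
$$E_i[-\operatorname{codim}\sigma_i]\to L_{U_i}\to L_{U_{i-1}}\to ,$$
where $L_{U_0}=0$. The claim follows by induction on $i$. ∎

If $C\cong0$, then $L$ is a twisted complex of the $E_i$ and the theorem follows. We fix $C$ and $\Lambda$ from now on. The terms $L_1,\dots,L_e$ of $C$ satisfy $L_a^\infty\subset\Lambda^\infty$.

## 4. Probes

A *probe* is a tame Lagrangian $Q$ with a brane structure such that $Q^\infty\cap\Lambda^\infty=\emptyset$. It need not be definable. The Lagrangians $\varphi_\delta P^t$ in (F1) are probes. A probe $Q$ is *null* if $HF(C',Q)=0$ for every sufficiently small model $C'$.

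The next lemma is a weak form of Nadler's non-characteristic invariance, and we prove it by his cut-off argument.

**Lemma 3.** *Let $C'$ be a model, and let $Q_s$, $s\in[0,1]$, be an isotopy of tame Lagrangians with brane structures. Suppose that $\bigcup_sQ_s$ is disjoint at infinity from every $L'_a$. Then $\dim HF(C',Q_s)$ is constant.*

*Proof.* Fix $s_0$. By (F2) we may assume that $Q_{s_0}$ is in general position. For all $s$, the corners of all polygons lie in the interior of one $B_r$, and we perturb $J$ only there. By Stokes' theorem their areas have a common bound.

A polygon that travels far from $B_r$ passes through the centres of many disjoint balls of fixed radius, each meeting at most one of the Lagrangians. By (F3), polygons for $Q_{s_0}$ therefore lie in the interior of some $B_{r'}$. This estimate uses the boundary conditions only inside $B_{r'}$. We may choose $r'$ so that it also holds for the image of $Q_{s_0}$ under any diffeomorphism uniformly $C^1$-close to the identity.

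Cut off a Hamiltonian generating the isotopy. This gives a compactly supported Hamiltonian isotopy $\chi_s$ with $\chi_{s_0}=\mathrm{id}$ and
$$\chi_s(Q_{s_0})\cap B_{r'}=Q_s\cap B_{r'}\quad\text{for $s$ near $s_0$}.$$
For $s$ close enough to $s_0$, these two Lagrangians have the same intersections with the $L'_a$ and bound the same polygons. Their Floer complexes coincide. By (F2), the dimension is locally constant. ∎

In particular, an isotopy of probes whose union avoids $\Lambda^\infty$ at infinity preserves nullity.

A point $p\in T^*_{\sigma_i}X$ has *level* $i$. It is *regular* if $\Lambda=T^*_{\sigma_i}X$ near $p$. The non-regular points lie in the frontiers of the conormal bundles, so they form a closed definable set of dimension less than $n$.

Consequently, a generic small compactly supported Hamiltonian perturbation makes any probe *transverse*: it meets $\Lambda$ only at finitely many regular points, and transversally. The perturbation can be taken trivial near a regular point where the intersection is already transverse.

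At each regular point $p$, fix once and for all Darboux coordinates $(u,v)$ centred at $p$ in which $\Lambda=\{v=0\}$. A transverse probe $Q$ is *straight* if it equals $\{u=0\}$ near each $p\in Q\cap\Lambda$.

**Lemma 4.** *A transverse probe $Q$ can be made straight by a compactly supported Hamiltonian isotopy that does not change $Q\cap\Lambda$.*

*Proof.* Near $p\in Q\cap\Lambda$ we have $Q=\{u=\nabla g(v)\}$, with $g(0)=0$ and $\nabla g(0)=0$. Let $\kappa$ be a cut-off function equal to $1$ near $p$. The differential of $\kappa\, g(v)$ vanishes along $\Lambda$, so its Hamiltonian flow fixes $\Lambda$ pointwise. Near $p$, the flow at time $1$ or $-1$, according to the sign convention, is $(u,v)\mapsto(u-\nabla g(v),v)$. ∎

## 5. Localization of Floer complexes

The following estimate shows that the primitive of a brane becomes negligible when the brane is shrunk.

**Lemma 5.** *Let $P$ be a brane and let $df=\theta|_P$. Then $\sup_{P\cap B_R}|f|=o(R)$ as $R\to\infty$. The same holds for $\varphi_\delta P$.*

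*Proof.* Suppose that $f-\varepsilon|\xi|$ is unbounded above for some $\varepsilon>0$. Maximize it on $P\cap B_R$, for large regular values $R$ of $|\xi|$ on $P$. The maximum points tend to infinity. By Lagrange multipliers, at each of them
$$\theta|_P=\lambda\, d|\xi|\big|_P\quad\text{for some }\lambda\ge\varepsilon .$$
This condition is definable, although $f$ need not be. By curve selection it holds along a definable curve $(x(r),\xi(r))$ in $P$ with $|\xi(r)|=r\to\infty$. Along this curve,
$$\varepsilon\le\xi(x')\le r\,|x'|.$$
So $x(r)$ has infinite length. But a definable curve in $X$ converges and has eventually monotone coordinates, so it has finite length. This is a contradiction.

The same argument applies to $-f$. Hence $|f|-\varepsilon|\xi|$ is bounded above for every $\varepsilon>0$, which is the first claim. For the second, $\varphi_\delta$ preserves $B_R$ for large $R$, and $\varphi_\delta^*\theta-\theta$ is the differential of a compactly supported function. ∎

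**Proposition 6.** *Let $\mathcal Q$ be a finite set of straight probes, and let $\Sigma=\bigcup_{Q\in\mathcal Q}Q\cap\Lambda$. One can find an arbitrarily small model $C'$, a number $R\geq 1$, and complexes $M_p$ for $p\in\Sigma$, such that for every $Q\in\mathcal Q$:*

1. *$\dim HF(C',RQ)=\dim HF(C',Q)$;*
2. *$CF(C',RQ)$ has a finite filtration with associated graded complex*
$$\bigoplus_{p\in Q\cap\Lambda}M_p\otimes V_{Q,p},$$
*where $V_{Q,p}$ is a shift of the fibre at $p$ of the local system of $Q$. Each summand lies in a single filtration level.*

*Proof.* **Step 1: constants.** For $p\in\Sigma$, choose disjoint closed discs $D_p\subset\{u=0\}$ centred at $p$, so small that $D_p\subset Q$ whenever $p\in Q\in\mathcal Q$. Since $D_p\cap\Lambda=\{p\}$, the union of the spheres $\partial D_p$ has a compact neighbourhood $K$ in $T^*X$ disjoint from $\Lambda$. In particular $K$ misses the zero section.

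Let $J_\infty$ be the dilation-invariant almost complex structure on the complement of the zero section that equals $J$ near infinity. By (F3) there is $\hbar>0$ with the following property.

> $(*)$ Let $Q\in\mathcal Q$ and $p\in Q\cap\Lambda$. Suppose that inside $K$ a polygon is $J_\infty$-holomorphic, has no corners, and has boundary only on $Q$. If it meets $\partial D_p$, then its area is at least $\hbar$.

Fix primitives $f_Q$ of $\theta|_Q$. Decrease $\hbar$ so that distinct values of $f_Q$ on $Q\cap\Lambda$ differ by at least $\hbar$, for each $Q$. Put $\varepsilon=\hbar/(2e+2)$.

Choose smaller open discs $D'_p\ni p$ in the interior of $D_p$ on which $|f_Q-f_Q(p)|<\varepsilon$ whenever $p\in Q$. Choose $r$ with all $D_p\subset B_r$. Let $N$ be the complement in $\overline T{}^*X$ of the compact set
$$K\cup\bigcup_{Q\in\mathcal Q}\Big(\overline Q\setminus\bigcup_{p\in Q\cap\Lambda}D'_p\Big).$$
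Then $N$ is an open neighbourhood of $\overline\Lambda$.

**Step 2: shrinking $C$.** Choose the $\delta_a$ so small that the closure of the cone over each $(\varphi_{\delta_a}L_a)^\infty$ lies in $N$. For large $R$, the Lagrangians $G_a=R^{-1}\varphi_{\delta_a}L_a$ satisfy:

- (a) $\overline{G_a}\subset N$;
- (b) $\overline{G_a}\cap\overline{G_b}$ lies in the interior of $B_r$ for $a\ne b$;
- (c) $\theta|_{G_a}$ has a primitive of absolute value less than $\varepsilon$ on $G_a\cap B_r$.

For (a), note that as $R\to\infty$, points of $\overline{G_a}$ accumulate only on the zero section and the closure of that cone. Property (b) holds because the $\varphi_{\delta_a}L_a$ are pairwise disjoint at infinity. Property (c) follows from Lemma 5, since a primitive $f$ rescales to $y\mapsto f(Ry)/R$.

Fix such an $R$, large enough that $J=J_\infty$ on $RK$. Now choose the $t_a$ and $\chi_a$ so small that (a)–(c) still hold for $R^{-1}L'_a$, which we call $G_a$ from now on. Take the $\chi_a$ generic, so that the $G_a$ are in general position with each $Q\in\mathcal Q$.

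Use the same perturbations of $J$ for all $Q\in\mathcal Q$, supported away from $RK$. Such perturbations suffice for regularity, because every polygon has an edge on some $L'_a$, which misses $RK$. A generic choice is regular for all of the finitely many $Q$ at once. This fixes $C'$.

By (a), $Q^\infty$ misses every $\overline{L'_a}$. Lemma 3, applied to $sQ$ for $1\le s\le R$, gives assertion 1.

**Step 3: the filtration.** Dilate by $R^{-1}$. Then $CF(C',RQ)$ counts polygons with boundary on $Q$ and the $G_a$. By (a) they satisfy the assumptions of $(*)$ inside $K$, and every generator lies in some $D'_p$ with $p\in Q\cap\Lambda$.

Consider a polygon with input in $D'_p$ and output in $D'_q$. By (b), all its corners lie in $B_r$. Compute its area by Stokes' theorem. By (c), each of the at most $e$ edges on the $G_a$ contributes less than $2\varepsilon$ in absolute value. The edge on $Q$ contributes $A(q)-A(p)$ with error less than $2\varepsilon$, where $A=\pm f_Q$ with a sign fixed by the orientation convention. Hence
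$$\big|\,\text{area}-(A(q)-A(p))\,\big|<\hbar .$$

If $A(q)<A(p)$, then $A(q)-A(p)\le-\hbar$ and the area is negative, which is impossible. So giving weight $A(p)$ to the generators in $D'_p$ defines a filtration of the complex.

If $A(q)=A(p)$, the area is less than $\hbar$. By $(*)$, the edge on $Q$ cannot meet $\partial D_p$. It therefore stays in $D_p$, and $q=p$.

The associated graded complex is thus a direct sum over $p\in Q\cap\Lambda$. The summand at $p$ is generated by the intersections of the $G_a$ with $D_p$. Its differential counts exactly the rigid polygons whose last edge lies in $D_p$.

This description involves $Q$ only through the brane structure it induces on $D_p$. On a disc, the local system is trivial, the relative pin structure is unique up to isomorphism, and the grading is unique up to shift. Define $M_p$ by the same count, using a fixed rank-one brane structure on $D_p$. The summand is then $M_p\otimes V_{Q,p}$. ∎

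## 6. A null probe through each regular point

**Lemma 7.** *Let $p\in\Lambda$ be regular of level $i$. There is a straight null probe $Q_p$ through $p$, with a rank-one local system, whose other intersections with $\Lambda$ all have level less than $i$.*

*Proof.* Write $\sigma=\sigma_i$, $U=U_i$ and $p=(x_0,\xi_0)$. Let $m$ and $\Gamma_\eta$ be the defining function and the taming graphs of $L_U$.

**Step 1: $\Gamma_\eta$ is a null probe for all small $\eta>0$.** Small positive values of $m$ are regular, and $\Gamma_\eta^\infty$ is the image of $\{m=\eta\}$ under $\nu=dm/|dm|$. We claim that there is $\varepsilon>0$ such that
$$\varphi_s(\nu(x))\notin\Lambda^\infty\quad\text{whenever }0\le s\le\varepsilon\text{ and }0<m(x)\le\varepsilon,$$
where $\varphi_s$ acts at infinity.

If not, curve selection gives a definable curve $\gamma(t)=\varphi_{s(t)}(\nu(x(t)))$ in $\Lambda^\infty$, with $s(t)\ge0$ and $m(x(t))>0$ both tending to $0$ as $t\downarrow0$. For small $t$ we then have $s'\ge0$ and $(m\circ x)'>0$. The geodesic flow is the Reeb flow of $\theta$ on the unit cosphere bundle, so
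$$\theta(\gamma')=s'+\frac{(m\circ x)'}{|dm|}>0 .$$
This contradicts isotropy and proves the claim.

Fix a small $\delta\le\varepsilon$. By (F1) and Lemma 2, $\varphi_\delta\Gamma_\eta$ is null for all small $\eta$. By the claim, Lemma 3 applies to $\varphi_s\Gamma_\eta$ for $0\le s\le\delta$. So $\Gamma_\eta$ is null.

**Step 2: a function with one critical point.** For small $\eta$ we construct a function $h$ on $\sigma\cap\{m>\eta\}$ that equals $\log(m-\eta)$ outside a compact set and has a single critical point, nondegenerate and located at $x_0$. If $\sigma$ is a point there is nothing to do.

Otherwise identify $\sigma$ definably with $\mathbb R^k$ so that $x_0=0$, and let $\rho$ be the squared norm. Since $\sigma$ is closed in $U$, we have $m\to0$ as $\rho\to\infty$. Along any definable curve going to infinity in $\sigma$, eventually $\rho'>0>m'$. By curve selection, there is therefore $\rho_0>0$ such that
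$$d(m|_\sigma)\text{ is nowhere a nonnegative multiple of }d\rho\text{ on }\{\rho\ge\rho_0\}.\tag{1}$$

Working on $\sigma$, choose in turn
$$0<c<\min_{\rho\le\rho_0}m,\qquad \rho_1>\max_{m\ge c}\rho,\qquad 0<\eta<\min\Big(c,\ \min_{\rho\le\rho_1}m\Big),$$
with $\eta$ small enough for Step 1. Choose smooth functions $\alpha$ on $(\eta,\infty)$ and $\beta$ on $[0,\infty)$ such that:

- $\alpha(t)=\log(t-\eta)$ near $\eta$, $\alpha'>0$ on $(\eta,c)$, and $\alpha$ is constant on $[c,\infty)$;
- $\beta'<0$ on $[0,\rho_1)$, and $\beta=0$ on $[\rho_1,\infty)$.

Put $h=\alpha(m)+\beta(\rho)$. It equals $\log(m-\eta)$ outside a compact set. On $\{\rho\le\rho_0\}$ it is $\beta(\rho)$ plus a constant, so its only critical point there is a nondegenerate maximum at $x_0$. Elsewhere $dh=\alpha'\,dm+\beta'\,d\rho$, where $\alpha'\ge0\ge\beta'$ and the two coefficients never vanish together. By (1), $dh\ne0$ there.

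**Step 3: the probe.** Extend $h-\log(m-\eta)$ to a compactly supported function $g$ on $\{m>\eta\}\subset X$. Choose the normal derivative of $g$ at $x_0$ so that the graph $Q=\Gamma_\eta+dg$ passes through $p$. This graph is obtained from $\Gamma_\eta$ by a compactly supported Hamiltonian isotopy, so it is a null probe.

Intersections of $Q$ with $T^*_\sigma X$ correspond to critical points of $h$. So $p$ is the only one, and it is transverse. As $Q$ lies over $U$, its other intersections with $\Lambda$ lie over $U_{i-1}$.

Make $Q$ transverse by a small perturbation that is trivial near $p$. The part of $\overline\Lambda$ over $X\setminus U_{i-1}$ is compact, so this creates no new intersections of level $i$ or more. Now apply Lemma 4. ∎

## 7. Proof of the theorem

Let $Q$ be any probe. We show that $HF(C',Q)=0$ for some arbitrarily small models $C'$. By Lemma 4 and (F2), we may assume that $Q$ is straight.

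For each $p\in Q\cap\Lambda$, take the probe $Q_p$ of Lemma 7. Do the same for each new point at which these probes meet $\Lambda$, and continue. Levels strictly decrease, so the process stops. We obtain a finite set $\mathcal Q\ni Q$ of straight probes that contains $Q_p$ for every point $p$ of
$$\Sigma=\bigcup_{Q'\in\mathcal Q}Q'\cap\Lambda .$$

Apply Proposition 6 to $\mathcal Q$, with $C'$ so small that $HF(C',Q_p)=0$ for all $p\in\Sigma$.

We claim that every $M_p$ is acyclic, and argue by induction on the level of $p$. The complex $CF(C',RQ_p)$ is acyclic. Its associated graded complex consists of one shifted copy of $M_p$ and of shifted complexes $M_q$ with $q$ of lower level. The latter are acyclic by induction. A finitely filtered complex whose graded pieces are acyclic in all levels but one has the cohomology of that one level. So $M_p$ is acyclic.

All graded pieces of $CF(C',RQ)$ are therefore acyclic, and $HF(C',Q)=0$.

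Taking $Q=\varphi_\delta P^t$ and using (F1), we get $\operatorname{Hom}^*(C,P)=0$ for every brane $P$. The same then holds for every twisted complex, and in particular $\operatorname{Hom}^*(C,C)=0$. Hence $C\cong0$.

By Lemma 2, $L$ is isomorphic to a twisted complex of the standard branes $E_i\cong\mu(S_i)$. Thus $\mu$ is essentially surjective, and so it is a quasi-equivalence. ∎

**Remark on units.** To avoid checking that every brane has a unit, [N] defines $F(T^*X)$ through right Yoneda modules. With that convention, the conclusion needed is $\operatorname{Hom}^*(P,C)=0$ for all branes $P$. This also follows.

Lemma 2 uses only the units of standard branes. The group $\operatorname{Hom}^*(P,C)$ is computed by $CF(Q,C')$ for the probe $Q=\varphi_{-\delta}P^t$. This complex counts the same polygons as $CF(C',Q)$, with input and output exchanged. The two are therefore dual, up to a shift and a twist of $Q$ by its orientation local system (Poincaré duality in Floer theory, [Se, §12]). We proved vanishing for every probe, with every local system.
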